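\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,esint,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Optimal Convergence Rates for Mixed Problems\\ in Periodic Homogenization of Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study periodic homogenization of linear elasticity with bounded measurable coefficients and mixed boundary conditions. In Lipschitz domains, under mild conditions on the Dirichlet set, we prove the scale-invariant estimate $\norm{u_\e-u_0}_{L^{2d/(d-2)}}\le C\e\norm{u_0}_{H^2}$ for $d\ge3$, and its analogue in the plane. For smooth geometry and no regularity assumption on $u_0$, we show that the sharp rate in $L^2$ is $\e\log(1/\e)$. For an arbitrary closed Dirichlet set with nonempty interior, we show that the $O(\e)$ estimate is false, even if $u_0$ is linear.
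\end{abstract}

\section{Introduction and main results}

Let $\cL_\e=-\operatorname{div}(A(x/\e)\nabla)$ in $\R^d$, where $d\ge2$ and $0<\e<1/2$. The matrix $A=(a_{ij}^{\alpha\beta})$ is real, bounded measurable and $\mathbb Z^d$-periodic, and it satisfies
\begin{equation}\label{elast}
a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}=a_{\alpha j}^{i\beta},\qquad
\kappa_1|\xi+\xi^T|^2\le A\xi\cdot\xi\le\kappa_2|\xi|^2\quad(\xi\in\R^{d\times d}),
\end{equation}
with $\kappa_1,\kappa_2>0$. We write $h^\e(x)=h(x/\e)$. Given a bounded Lipschitz domain $\Omega$, a closed set $D\subset\partial\Omega$ and $N=\partial\Omega\setminus D$, consider the mixed problem
\begin{equation}\label{mixed}
\cL_\e u_\e=F\ \text{ in }\Omega,\qquad u_\e=f\ \text{ on }D,\qquad n\cdot A^\e\nabla u_\e=g\ \text{ on }N.
\end{equation}
Let $H^1_D$ be the closure of $C_0^\infty(\R^d\setminus D;\R^d)$ in $H^1(\Omega;\R^d)$, and put $\cB_\e(v,\psi)=\int_\Omega A^\e\nabla v\cdot\nabla\psi$. A weak solution satisfies $u_\e-f\in H^1_D$ and $\cB_\e(u_\e,\psi)=\langle F,\psi\rangle+\langle g,\psi\rangle$ for all $\psi\in H^1_D$. Replacing $A^\e$ by the homogenized matrix $\widehat A$ defines $\cL_0$, $\cB_0$ and $u_0$.

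The basic estimate in this subject is
\begin{equation}\label{basic}
\norm{u_\e-u_0}_{L^2(\Omega)}\le C\e\norm{u_0}_{H^2(\Omega)}.
\end{equation}
For pure Dirichlet or Neumann conditions in smooth domains it is due to Griso \cite{Gr} and Suslina \cite{Su1,Su2}. Shen \cite{Sh} extended it to Lipschitz domains, with the $L^{2d/(d-1)}$ norm on the left; see also \cite[Chapter 3]{Sh2}. For the same boundary conditions, rates with logarithmic factors and without the $H^2$ hypothesis are found in \cite{KLS,Xu}. For the mixed problem, Shen and Zhuge \cite[Theorem 1.1]{SZ} state (\ref{basic}) in $C^{1,1}$ domains for every closed $D$ with nonempty interior. Senik \cite{Se1,Se2} treats general boundary conditions. He obtains the rate $\e^s$ in $L^2$ when the homogenized resolvent and its adjoint map $L^2$ into $B^{1+s}_{2,\infty}$. The usual square-root singularity between $D$ and $N$ restricts this to $s\le1/2$.

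Our first result concerns Lipschitz domains. Let $\Lambda=D\cap\overline N$ and $\lambda(x)=\dist(x,\Lambda)$, with $\lambda=\infty$ if $\Lambda=\emptyset$. Following Taylor, Ott and Brown \cite{TOB}, we ask that $D\neq\emptyset$ be thick and that $\Lambda$ have codimension close to two:
\begin{align}
\mathcal H^{d-1}(D\cap B(x,r))&\ge c_0r^{d-1}&&(x\in D,\ 0<r<\operatorname{diam}\Omega),\label{H1}\\
|\{y\in B(x,r):\lambda(y)<t\}|&\le C_0(t/r)^{2-\sigma}r^d&&(x\in\R^d,\ 0<t<r).\label{H2}
\end{align}
Both conditions hold, with $\sigma=0$, if $D=\partial\Omega$ or $D$ is a finite union of closed Lipschitz subdomains of $\partial\Omega$.

\begin{thm}\label{thm1}
Let $\Omega$ be a bounded Lipschitz domain and let $D$ satisfy (\ref{H1}). There is $p_0\in(1,2)$, depending only on $d,\kappa_1,\kappa_2,c_0,\Omega$, with the following property. Suppose that (\ref{H2}) holds for some $\sigma<2-p_0$, and that $u_0\in W^{2,p}(\Omega)$ with $p_0\le p\le2$ and $p<d$. Then
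\begin{equation}\label{main}
\norm{u_\e-u_0}_{L^q(\Omega)}\le C\e\norm{u_0}_{W^{2,p}(\Omega)},\qquad \frac1q=\frac1p-\frac1d,
\end{equation}
where $C$ depends only on $d,p,\kappa_1,\kappa_2,c_0,C_0,\sigma,\Omega$.
\end{thm}

Thus $u_0\in H^2$ gives the rate $\e$ in $L^{2d/(d-2)}$ if $d\ge3$, and in every $L^q$ with $q<\infty$ if $d=2$. The exponent $q$ in (\ref{main}) is optimal (Remark \ref{rmk}). Already for $D=\partial\Omega$ it improves the exponent of \cite{Sh}.

When $\Lambda\ne\emptyset$, smooth data need not give $u_0\in H^2$. The next theorem removes this hypothesis.

\begin{thm}\label{thm2}
Let $\Omega$ be a bounded $C^2$ domain and let $D\subset\partial\Omega$ be a nonempty compact $(d-1)$-dimensional $C^2$ submanifold with boundary. Then
\begin{equation}\label{log}
\norm{u_\e-u_0}_{L^2(\Omega)}\le C\e\log(1/\e)\big\{\norm{F}_{L^2(\Omega)}+\norm{f}_{H^2(\Omega)}+\norm{g}_{H^{1/2}(\partial\Omega)}\big\},
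\end{equation}
where $C$ depends only on $d,\kappa_1,\kappa_2,D,\Omega$. The rate is sharp: for $d=2$ there are smooth $A$, $\Omega$, $F$ and a segment $D$ such that, with $f=g=0$, one has $\norm{u_\e-u_0}_{L^2(\Omega)}\ge c\,\e\log(1/\e)$ for all small $\e$.
\end{thm}

It is natural to ask whether (\ref{H1})--(\ref{H2}) can be omitted from Theorem \ref{thm1}. They cannot.

\begin{thm}\label{thm3}
There exist a smooth periodic $A$ satisfying (\ref{elast}), a smooth bounded domain $\Omega\subset\R^2$, a closed set $D\subset\partial\Omega$, a number $\gamma>0$ and a sequence $\e_j\to0$ such that, for the data $F=0$, $f(x)=x$, $g=n$,
\[
u_0(x)=x\qquad\text{and}\qquad\norm{u_{\e_j}-u_0}_{L^2(\Omega)}\ge\e_j^{1-\gamma}.
\]
The set $D$ consists of a sequence of nondegenerate segments and their one limit point.
\end{thm}

Hence \cite[Theorem 1.1]{SZ} is not correct in the generality stated. The gap is in Section 4 of that paper (we use the numbering of the arXiv version), where the term $J_{32}$, which is $\int A^\e\nabla w_\e\cdot\nabla\rho_0$ up to sign, is said to be similar to $J_{33}$. The function $\rho_0$ solves a Neumann problem and need not vanish on $D$, so Lemma 3.5 of \cite{SZ} does not apply to it. It also lacks the factor $\e$ that pays for the cutoff in $J_{33}$. The $O(\e^{1/2})$ estimate in \cite[Theorem 1.2]{SZ} is not affected. We do not determine the best exponent for arbitrary $D$.

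The key step for Theorem \ref{thm1} is an $L^1$ estimate for the dual mixed problem in a boundary layer (Lemma \ref{key}). It uses Shen's large-scale Rellich estimates on Whitney balls. The idea of summing such estimates by means of Meyers' inequality comes from \cite{OB,TOB}. Theorem \ref{thm2} uses the domain variation argument of Savar\'e \cite{Sa}. Theorem \ref{thm3} rests on a failure of the maximum principle for an elastic half-plane loaded on a Cantor set.

\section{Preliminaries}

Let $Y=[0,1)^d$ and $\Omega_t=\{x\in\Omega:\dist(x,\partial\Omega)<t\}$. Gradients of functions on $\Omega$ are extended by zero. Primes on exponents denote conjugates. Korn's inequality gives
\begin{equation}\label{korn}
\norm{\psi}_{H^1(\Omega)}^2\le C\cB_\e(\psi,\psi)\qquad(\psi\in H^1_D).
\end{equation}
By the usual compactness proof, $C$ depends on $D$ only through a lower bound for $\mathcal H^{d-1}(D)$. For a cutoff function $\zeta$ we have
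\begin{equation}\label{comm}
\begin{aligned}
\cB_\e(\zeta v,\psi)&=\cB_\e(v,\zeta\psi)+[v,\psi]_\e,\\
[v,\psi]_\e&=\int_\Omega A^\e(v\nabla\zeta)\cdot\nabla\psi-\int_\Omega A^\e\nabla v\cdot(\psi\nabla\zeta).
\end{aligned}
\end{equation}
By symmetry, $[v,\zeta v]_\e=\int_\Omega A^\e(v\nabla\zeta)\cdot(v\nabla\zeta)$. Together with (\ref{korn}) this yields Caccioppoli's inequality.

Let $T_\e G$ be the solution of (\ref{mixed}) with data $(G,0,0)$. We call $v\in H^1_D$ a \emph{null solution} in an open set $O$ if $\cB_\e(v,\psi)=0$ for all $\psi\in H^1_D$ that vanish outside a compact subset of $O$.

\begin{lem}\label{meyers}
Assume (\ref{H1}). There is $m\in(2,\frac{2d}{d-1}]$, depending only on $d,\kappa_1,\kappa_2,c_0,\Omega$, such that the following hold.

(a) Let $Q$ be a cube or ball of side or radius at most $3$, and let $a>1$. If $v$ is a null solution in $aQ$, then $(\fint_Q|\nabla v|^m)^{1/m}\le C_a\fint_{aQ}|\nabla v|$.

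(b) If $m'\le s\le m$, $s>d'$ and $1/s_*=1/s+1/d$, then $\norm{\nabla T_\e G}_{L^s}\le C\norm{G}_{L^{s_*}}$ for bounded $G$.
\end{lem}

\begin{proof}
This is Meyers' argument; compare \cite[Section 3]{OB}. Suppose that $v\in H^1_D$ solves $\cB_\e(v,\psi)=\int h\cdot\nabla\psi$ near $B(x,2r)$. Let $\bar v=0$ if this ball meets $D$, and let $\bar v$ be the mean of $v$ over $\Omega\cap B(x,2r)$ otherwise. If $\zeta$ is a cutoff for the ball, then $\zeta(v-\bar v)\in H^1_D$, so Caccioppoli's inequality holds for $v-\bar v$. The Sobolev--Poincar\'e inequality applies in both cases, by (\ref{H1}). For small $r$ we get
\[
\Big(\fint_{B(x,r)}|\nabla v|^2\Big)^{1/2}\le C\Big(\fint_{B(x,Cr)}|\nabla v|^{\frac{2d}{d+2}}\Big)^{\frac{d+2}{2d}}+C\Big(\fint_{B(x,Cr)}|h|^2\Big)^{1/2}.
\]
Gehring's lemma \cite[Chapter V]{Gi} and the self-improvement of weak reverse H\"older inequalities \cite{IN} give (a). For global solutions, Gehring's lemma and the energy estimate give $\norm{\nabla v}_{L^s}\le C\norm{h}_{L^s}$ for $2\le s\le m$. Duality extends this to $m'\le s\le m$. Finally, by Sobolev's inequality,
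\[
\Big|\int_\Omega\nabla T_\e G\cdot h\Big|=\Big|\int_\Omega G\cdot v\Big|\le C\norm{G}_{L^{s_*}}\norm{\nabla v}_{L^{s'}}\le C\norm{G}_{L^{s_*}}\norm{h}_{L^{s'}},
\]
which proves (b).
\end{proof}

We shall use Theorems 1.1 and 1.2 of \cite{Sh}. They state that if $v\in H^1(Z)$ and $\cL_\e v=0$ in a bounded Lipschitz domain $Z$, then for $\e\le t<\operatorname{diam}Z$,
\begin{equation}\label{rellich}
\frac1t\int_{\{x\in Z:\,\dist(x,\partial Z)<t\}}|\nabla v|^2\le C\norm{v}^2_{H^1(\partial Z)}.
\end{equation}
If $v$ is orthogonal to the rigid displacements, the right side may be replaced by $C\norm{n\cdot A^\e\nabla v}^2_{L^2(\partial Z)}$. The constant depends only on $d,\kappa_1,\kappa_2$ and the Lipschitz character of $Z$.

\begin{lem}\label{local}
Assume (\ref{H1}). There is $c=c(\Omega)\in(0,1)$ such that if $r\le1$, $t\ge\e$, $B(y,r)\cap\Lambda=\emptyset$ and $v$ is a null solution in $B(y,r)$, then
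\[
\frac1t\int_{\Omega_t\cap B(y,cr)}|\nabla v|\le\frac Cr\int_{B(y,r)}|\nabla v|.
\]
\end{lem}

\begin{proof}
We may assume that $t<cr$ and that some $x_0\in\partial\Omega$ satisfies $|x_0-y|<2cr$. Let $Z_s$, $4cr\le s\le8cr$, be the intersection of $\Omega$ with the coordinate cylinder of radius $s$ at $x_0$. For small $c$ these sets lie in $B(y,r/2)$. The bottom of $Z_{8cr}$ is connected and misses $\Lambda$, so it lies in $D$ or in $N$. Accordingly, for almost every $s$, the tangential gradient or the traction of $v$ vanishes on the bottom of $Z_s$. On the rest of $\partial Z_s$ it is bounded by $C|\nabla v|$.

Apply the rescaled form of (\ref{rellich}) in $Z_s$. In the second case, first subtract the projection of $v$ on the rigid displacements, whose gradient is at most $C(\fint_{Z_s}|\nabla v|^2)^{1/2}$. Averaging in $s$ and using $|\Omega_t\cap B(y,cr)|\le Ctr^{d-1}$, we obtain
\[
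\frac1t\int_{\Omega_t\cap B(y,cr)}|\nabla v|^2\le\frac Cr\int_{B(y,r/2)}|\nabla v|^2 .
\]
The Cauchy--Schwarz inequality and Lemma \ref{meyers}(a) finish the proof.
\end{proof}

Let $\chi$ be the matrix of correctors and $\phi$ the flux corrector \cite[Section 2]{Sh}. They are periodic, belong to $H^1(Y)$, and satisfy
\[
(\widehat A-A-A\nabla\chi)_{ij}^{\alpha\beta}=\partial_l\phi_{lij}^{\alpha\beta},\qquad\phi_{lij}^{\alpha\beta}=-\phi_{ilj}^{\alpha\beta}.
\]
Put $X=1+|\chi|+|\phi|$, so that $X\in L^m(Y)$. Let $S_\e$ be convolution with a standard mollifier supported in $B(0,\e/2)$. For periodic $b$ and $1<p<\infty$ one has \cite[Section 2]{Sh}
\begin{equation}\label{smooth}
\norm{b^\e S_\e h}_{L^p}\le C\norm{b}_{L^p(Y)}\norm{h}_{L^p},\qquad\norm{h-S_\e h}_{L^p}\le C\e\norm{\nabla h}_{L^p}.
\end{equation}
Choose $0\le\eta_\e\le1$ equal to $0$ in $\Omega_\e$ and to $1$ in $\Omega\setminus\Omega_{2\e}$, with $|\nabla\eta_\e|\le1/\e$. Set
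\[
k=\eta_\e S_\e\nabla u_0,\qquad w_\e=u_\e-u_0-\e\chi^\e k\in H^1_D .
\]
The next lemma is the standard two-scale computation, as in \cite{Sh,SZ}.

\begin{lem}\label{twoscale}
For $\psi\in H^1_D$ we have $\cB_\e(w_\e,\psi)=\int_\Omega E\cdot\nabla\psi$, where $|E|\le C(|\nabla u_0-k|+\e X^\e|\nabla k|)$.
\end{lem}

\begin{proof}
Since $\cB_\e(u_\e,\psi)=\cB_0(u_0,\psi)$, the left side is the integral of $\nabla\psi$ against
\[
(\widehat A-A^\e)(\nabla u_0-k)-\e A^\e\chi^\e\nabla k+(\widehat A-A-A\nabla\chi)^\e k .
\]
As $k$ has compact support in $\Omega$ and $\phi$ is skew, the last term contributes $-\e\int(\phi_{lij}^{\alpha\beta})^\e\,\partial_lk_j^\beta\,\partial_i\psi^\alpha$.
\end{proof}

\section{Convergence rates in $L^q(\Omega)$}

In this section we prove Theorem \ref{thm1} with $p_0=m'$, and we assume its hypotheses throughout. Let $\cM$ be the Hardy--Littlewood maximal operator and $I_1$ the Riesz potential of order one.

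Let $\cF$ be the family of cubes $2^j\e(z+Y)$, with $j\ge0$ and $z\in\mathbb Z^d$, that meet $\Omega_{2\e}$ and have side $\ell(Q)\le1$. Cubes $\e(z+Y)$ are called \emph{cells}. For $Q\in\cF$ choose a ball $W_Q\subset\Omega\cap C_1Q$ of radius comparable to $\ell(Q)$, on which $\dist(\cdot,\partial\Omega)$ is comparable to $\ell(Q)$. These balls have bounded overlap. Define
\[
\nu(v,Q)=\frac1\e\int_{Q\cap\Omega_{2\e}}X^\e|\nabla v| .
\]

\begin{lem}\label{hom}
If $Q\in\cF$ and $v$ is a null solution in the interior of $3Q$, then $\nu(v,Q)\le C\ell(Q)^{-1}\int_{3Q}|\nabla v|$.
\end{lem}

\begin{proof}
For each cell $P\subset Q$, the Cauchy--Schwarz inequality and Lemma \ref{meyers}(a) give $\int_PX^\e|\nabla v|\le C\int_{2P}|\nabla v|$. Hence
\[
\nu(v,Q)\le\frac Ct\int_{2Q\cap\Omega_t}|\nabla v|,\qquad t=(2+2\sqrt d)\e .
\]
Let $r(y)=\frac18\min\{\ell(Q),\lambda(y)\}$. Cover $2Q\setminus\Lambda$ by Whitney balls $B(y_i,cr(y_i))$, with $y_i\in2Q$, so that the balls $B(y_i,r(y_i))$ have bounded overlap. The larger balls lie in $\frac52Q$ and miss $\Lambda$. By Lemma \ref{local} and H\"older's inequality,
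\[
\nu(v,Q)\le C\int_{\frac52Q}\frac{|\nabla v|}{r(y)}\,dy\le C|Q|\Big(\fint_{\frac52Q}|\nabla v|^m\Big)^{1/m}\Big(\fint_{\frac52Q}r^{-m'}\Big)^{1/m'}.
\]
Since $m'<2-\sigma$, condition (\ref{H2}) bounds the last factor by $C/\ell(Q)$. Now apply Lemma \ref{meyers}(a).
\end{proof}

\begin{lem}\label{inhom}
Let $G$ be bounded and $\rho=T_\e G$. There is a function $\Theta\ge0$ with $\norm{\Theta}_{L^{p'}(\R^d)}\le C\norm{G}_{L^{q'}(\Omega)}$ such that
\[
\nu(\rho,Q)\le C\ell(Q)^{d-1}\inf_{W_Q}\Theta\qquad(Q\in\cF).
\]
\end{lem}

\begin{proof}
Fix $s$ with $\max\{m',d'\}<s<p'$. Since $1/q'=1/p'+1/d$, we have $1<s_*<q'$. Extend $G$ by zero and put
\[
\mathcal G=(\cM|G|^{s_*})^{1/s_*},\qquad\Theta=\cM(\nabla\rho)+I_1\mathcal G .
\]
The bound for $\Theta$ follows from Lemma \ref{meyers}(b) and the mapping properties of $\cM$ and $I_1$.

Let $\rho_Q=T_\e(G\mathbf 1_{3Q})$ and $G_Q=(\fint_{3Q}|G|^{s_*})^{1/s_*}$. By Lemma \ref{meyers}(b),
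\begin{equation}\label{rhoQ}
\norm{\nabla\rho_Q}_{L^s}\le C\ell(Q)^{1+d/s}G_Q,\qquad\text{so}\qquad\int_{3Q}|\nabla\rho_Q|\le C\ell(Q)|Q|G_Q .
\end{equation}
If $Q$ is a cell, H\"older's inequality and $X\in L^{s'}(Y)$ give $\nu(\rho_Q,Q)\le C|Q|G_Q$. Otherwise, let $P\in\cF$ run over the dyadic children of $Q$. Each $\rho_Q-\rho_P$ is a null solution inside $3P$, so Lemma \ref{hom} and (\ref{rhoQ}) give
\[
\nu(\rho_Q,Q)\le\sum_P\nu(\rho_P,P)+C|Q|G_Q .
\]
We iterate down to the cells. Since $G_P\le C\inf_{W_P}\mathcal G$ and the $W_P$ have bounded overlap,
\[
\nu(\rho_Q,Q)\le C\sum_{P\in\cF,\,P\subset Q}|P|G_P\le C\int_{C_1Q}\mathcal G\le C\ell(Q)^{d-1}\inf_{W_Q}I_1\mathcal G .
\]
Finally, $\rho-\rho_Q$ is a null solution inside $3Q$. Hence
\[
\nu(\rho-\rho_Q,Q)\le C\ell(Q)^{d-1}\fint_{3Q}|\nabla\rho|+C|Q|G_Q\le C\ell(Q)^{d-1}\inf_{W_Q}\Theta .
\]
Adding the last two estimates proves the lemma.
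\end{proof}

The following is the key estimate. Its proof is a dyadic form of the comparison between Riesz potentials and fractional maximal functions in \cite{MW}.

\begin{lem}\label{key}
If $h\in W^{1,p}(\R^d)$, $G$ is bounded and $\rho=T_\e G$, then
\[
\int_{\Omega_{2\e}}X^\e|S_\e h||\nabla\rho|\le C\e\norm{h}_{W^{1,p}(\R^d)}\norm{G}_{L^{q'}(\Omega)} .
\]
\end{lem}

\begin{proof}
Put $H=|h|+|\nabla h|$. Apply Poincar\'e's inequality along the ancestors of a cell $P\in\cF$, the largest of which has side at least $1/2$. This gives
\[
\sup_P|S_\e h|\le C\fint_{3P}|h|\le C\sum_{Q\in\cF,\,Q\supset P}\ell(Q)\fint_{3Q}H .
\]
Multiply by $\e\nu(\rho,P)$ and sum over the cells. By Lemma \ref{inhom}, the integral in question is at most
\[
C\e\sum_{Q\in\cF}\ell(Q)\,\nu(\rho,Q)\fint_{3Q}H\le C\e\sum_{Q\in\cF}|Q|\inf_{W_Q}(\Theta\,\cM H)\le C\e\int_{\R^d}\Theta\,\cM H .
\]
H\"older's inequality completes the proof.
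\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Extend $u_0$ to $W^{2,p}(\R^d)$ and let $h$ be the gradient of the extension. In Lemma \ref{twoscale} we have
\[
|E|\le C\big(|h-S_\e h|+\e X^\e|S_\e\nabla h|\big)+CX^\e|S_\e h|\mathbf 1_{\Omega_{2\e}} .
\]
By (\ref{smooth}), the first term has $L^p$ norm at most $C\e\norm{h}_{W^{1,p}}$. Let $G$ be bounded and $\rho=T_\e G$. Lemmas \ref{meyers}(b) and \ref{key} give
\[
\Big|\int_\Omega w_\e\cdot G\Big|=\Big|\int_\Omega E\cdot\nabla\rho\Big|\le C\e\norm{u_0}_{W^{2,p}(\Omega)}\norm{G}_{L^{q'}(\Omega)} .
\]
This bounds $w_\e$ in $L^q$. Since $H^1(Y)\subset L^q(Y)$, (\ref{smooth}) and Sobolev's inequality give $\norm{\e\chi^\e k}_{L^q}\le C\e\norm{u_0}_{W^{2,p}}$, and (\ref{main}) follows.
\end{proof}

\begin{rmk}\label{rmk}{\rm
The exponent $q$ is optimal whenever $\chi\ne0$. Assume $0\in\Omega$ and let $u_0(x)=U(x/\e)$. Here $U\in C_0^\infty$ agrees, on a ball $B\supset\overline Y$, with a linear function whose corrector is nonzero. The function $(u_\e-u_0)(\e\,\cdot)$ solves the equation $\cL_1W=-\cL_1U\neq0$ in $B$, which does not depend on $\e$. By Caccioppoli's inequality, its $L^2(B)$ norm stays away from zero. So $\norm{u_\e-u_0}_{L^r}\ge c\,\e^{d/r}$ for $r\ge2$, whereas $\e\norm{u_0}_{W^{2,p}}\le C\e^{d/q}$.}
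\end{rmk}

\section{Convergence rates without $H^2$ regularity}

Here we prove (\ref{log}). By the trace theorem, there is an $H^2$ function with trace $f$ and $\widehat A$-traction $g$, whose norm is controlled by the data. Theorem \ref{thm1} applies to the part of the problem that has this function as its homogenized solution. We may therefore assume that $f=g=0$ and $\norm{F}_{L^2}=1$. We also assume $\Lambda\ne\emptyset$, since otherwise $u_0\in H^2$. Put $\Lambda_r=\{x\in\Omega:\lambda(x)<r\}$.

\begin{lem}\label{morrey}
The function $\omega(r)=\int_{\Lambda_r}|\nabla u_0|^2$ satisfies $\omega(r)\le Cr$.
\end{lem}

\begin{proof}
Take a $C^1$ vector field that is tangent to $\partial\Omega$ and, along $\Lambda$, points transversally out of $D$. Its flow $\Psi_t$ preserves $\Omega$, and $|\nabla\Psi_t-I|\le Ct$. For small $r$ and $t=Cr$, the set $\Psi_t(D)$ contains $D$ and $\partial\Omega\cap\{\lambda<2r\}$.

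Let $v$ minimize $\mathcal J(v)=\frac12\cB_0(v,v)-\int F\cdot v$ over $H^1_{\Psi_t(D)}\subset H^1_D$. A change of variables gives
\[
\tfrac12\cB_0(v-u_0,v-u_0)=\mathcal J(v)-\mathcal J(u_0)\le\mathcal J(u_0\circ\Psi_t^{-1})-\mathcal J(u_0)\le Cr .
\]
So $\norm{\nabla(v-u_0)}_{L^2}^2\le Cr$. Near $\Lambda$ the function $v$ satisfies a pure Dirichlet condition, and local $H^2$ estimates give
\[
r^2\int_{\Lambda_r}|\nabla^2v|^2\le C\int_{\Lambda_{2r}}|\nabla v|^2+Cr^2 .
\]
Flatten $\partial\Omega$ and $\Lambda$, and use the embedding $H^1\subset L^8$ on the two-dimensional half-discs transversal to $\Lambda$. For small $a>0$ we obtain
\[
\int_{\Lambda_{ar}}|\nabla v|^2\le Ca^{3/2}\int_{\Lambda_r}\big(|\nabla v|^2+r^2|\nabla^2v|^2\big).
\]
Hence $\omega(ar)\le Ca^{3/2}\omega(2r)+Cr$. We fix $a$ with $Ca^{1/2}\le1/4$ and iterate.
\end{proof}

\begin{lem}\label{weighted}
With $t=(2+3\sqrt d)\e$,
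\[
\frac1\e\int_{\Omega_t}|\nabla u_0|^2+\int_{\Omega\setminus\Lambda_\e}\big(\lambda|\nabla^2u_0|^2+\lambda^{-1}|\nabla u_0|^2\big)\le C\log(1/\e).
\]
\end{lem}

\begin{proof}
Cover $\Lambda_{2r}\setminus\Lambda_r$ by balls of radius $cr$, in each of which the boundary condition is of one type. Local $H^2$ estimates and Lemma \ref{morrey} give
\[
\int_{\Lambda_{2r}\setminus\Lambda_r}\big(r|\nabla^2u_0|^2+r^{-1}|\nabla u_0|^2\big)\le C .
\]
For $r\ge t$, the trace inequality in the same balls then gives $\int_{\Omega_t\cap(\Lambda_{2r}\setminus\Lambda_r)}|\nabla u_0|^2\le Ct$. Sum over $O(\log(1/\e))$ dyadic values of $r$, and use $\omega(t)\le Ct$ for the remaining region.
\end{proof}

\begin{proof}[\bf Proof of (\ref{log})]
On a cell $P$ we have $|k|+\e|\nabla k|\le C\fint_{3P}|\nabla u_0|$. Hence
\[
\norm{E}_{L^2(P)}+\norm{\nabla(u_0+\e\chi^\e k)}_{L^2(P)}\le C\norm{\nabla u_0}_{L^2(3P)} .
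\]
If $3P\subset\Omega\setminus\Omega_{2\e}$, then also $\norm{E}_{L^2(P)}\le C\e\norm{\nabla^2u_0}_{L^2(3P)}$, and $\lambda$ is comparable to a constant on $3P$. For the other cells, $3P\cap\Omega\subset\Omega_t$. By Lemma \ref{weighted} and (\ref{korn}),
\[
\norm{\nabla w_\e}_{L^2}^2\le C\norm{E}_{L^2}^2\le C\e\log(1/\e).
\]
Now let $\norm{G}_{L^2}=1$ and $\rho_0=T_0G$. Write $T_\e G=\rho_0+\e\chi^\e k^*+w_\e^*$, where $k^*$ and $w_\e^*$ are built from $\rho_0$ in the same way. All the estimates above apply to them. By Lemma \ref{twoscale},
\begin{align*}
\Big|\int_\Omega w_\e\cdot G\Big|\le{}&\norm{E}_{L^2}\norm{\nabla w^*_\e}_{L^2}+C\norm{\nabla u_0}_{L^2(\Omega_t)}\norm{\nabla\rho_0}_{L^2(\Omega_t)}\\
&+C\e\norm{\lambda^{1/2}\nabla^2u_0}_{L^2(\Omega\setminus\Lambda_\e)}\norm{\lambda^{-1/2}\nabla\rho_0}_{L^2(\Omega\setminus\Lambda_\e)} .
\end{align*}
Each term is at most $C\e\log(1/\e)$. Since $\norm{\e\chi^\e k}_{L^2}\le C\e$, the estimate follows.
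\end{proof}

\section{Sharpness of the logarithm}

From now on $d=2$, and $e(v)$ denotes the symmetric gradient. Let each of $b_1,b_2$ be either $0$ or $b_0(s)=\frac1{4\pi}\cos2\pi s$. Define a smooth matrix satisfying (\ref{elast}) by
\begin{equation}\label{A}
A(y)\xi\cdot\xi=\frac{(\xi_1^1)^2}{1+b_1'(y_1)}+\frac{(\xi_2^2)^2}{1+b_2'(y_2)}+\frac12(\xi_1^2+\xi_2^1)^2 .
\end{equation}
For $V\in C^2$ put $V_\e=V+\e\big(b_1(x_1/\e)\partial_1V^1,\ b_2(x_2/\e)\partial_2V^2\big)$. Differentiation gives
\begin{equation}\label{exact}
|A^\e\nabla V_\e-e(V)|\le C\e|\nabla^2V| .
\end{equation}
Taking $V$ linear, we see that $\widehat A\nabla V=e(V)$. In particular $\cL_0$ is isotropic.

Identify $\R^2$ with $\mathbb C$. If $\Phi_1,\Phi_2$ are holomorphic in the upper half-plane, then
\begin{equation}\label{KM}
U=3\Phi_1-(z-\bar z)\overline{\Phi_1'}-\overline{\Phi_2}
\end{equation}
solves $\cL_0U=0$. On the real axis, $e_{22}(U)-ie_{12}(U)=(\Phi_1+\overline{\Phi_2})'$, so the traction is $-i(\Phi_1+\overline{\Phi_2})'$. These are the Kolosov--Muskhelishvili formulas \cite{Mu}. They can be checked from $\operatorname{div}e(U)=2\partial\bar\partial U+\bar\partial\operatorname{div}U$ and $e_{22}-ie_{12}=\operatorname{Re}\partial U-\bar\partial U$.

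\begin{proof}[\bf Proof of the lower bound in Theorem \ref{thm2}]
Take $b_1=0$ and $b_2=b_0$. Let $\Omega$ be a smooth bounded subdomain of the upper half-plane that contains the half-disc of radius $2$, and let $D=[0,2]\times\{0\}$. In (\ref{KM}) choose
\[
\Phi_1=z^\alpha,\qquad\Phi_2=3z^{\bar\alpha},\qquad\alpha=\frac12-\frac{i\log3}{2\pi}.
\]
On the positive axis, $U=0$ and $e_{22}(U)=4\operatorname{Re}(\alpha x_1^{\alpha-1})$. On the negative axis the traction vanishes, because $e^{2\pi i\alpha}=-3$.

Let $u_0=\zeta U+x_2v$, where $\zeta\in C_0^\infty(B(0,1))$ equals $1$ near $0$. The smooth function $v$ is supported near a compact part of $(-1,0)\times\{0\}$ and cancels the traction of $\zeta U$ there. Then $u_0$ solves the homogenized problem with $f=g=0$ and a smooth $F$.

We have $\int F\cdot u_0=\int|e(u_0)|^2$ and $\cB_\e(u_\e,u_\e)=\int F\cdot u_\e=\int e(u_0)\cdot e(u_\e)$. The Cauchy--Schwarz inequality with the weights in (\ref{A}) gives
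\[
\int_\Omega F\cdot u_\e\le\int_\Omega|e(u_0)|^2+\int_\Omega b_0'(x_2/\e)\,e_{22}(u_0)^2 .
\]
Therefore, with $\Xi(s)=\int_\R e_{22}(u_0)^2(x_1,s)\,dx_1$,
\[
\int_\Omega F\cdot(u_\e-u_0)\le-\frac12\int_0^\infty\sin(2\pi s/\e)\,\Xi(s)\,ds .
\]
Since $|\nabla^j(e_{22}(u_0)^2)|\le C|x|^{-1-j}$, we have $|\Xi'|\le C/s$ and $|\Xi''|\le C/s^2$. On $(0,\e)$ we subtract $\Xi(\e)$ from $\Xi$, and on $(\e,\infty)$ we integrate by parts twice. This shows that the last integral equals $\frac\e{2\pi}\Xi(\e)+O(\e)$. Finally, for small $\e$,
\[
\Xi(\e)\ge\int_\e^1e_{22}(u_0)^2(x_1,0)\,dx_1-C\ge c\log(1/\e).
\]
Thus $\norm{F}_{L^2}\norm{u_\e-u_0}_{L^2}\ge c\,\e\log(1/\e)$.
\end{proof}

\section{General closed sets}

In this section we prove Theorem \ref{thm3}, taking $b_1=b_2=b_0$ in (\ref{A}). For a compactly supported complex measure $\tau$ on $\R$, let $\cP\tau$ be given by (\ref{KM}) with
\[
\Phi_1=-\frac1{2\pi}\int\log(z-y)\,d\tau(y),\qquad\Phi_2=\frac1{2\pi}\int\log(z-y)\,d\bar\tau(y),
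\]
where $0\le\arg\le\pi$. If $\tau$ is a smooth function, then $\cP\tau$ is smooth up to $\R$ and has traction $\tau$. Its $C^2$ norm on bounded sets is at most $C\norm{\tau}_{C^3}$, for $\tau$ supported in a fixed interval. Its boundary values are
\[
\cN\tau(x)=-\frac2\pi\int\log|x-y|\,d\tau(y)-i\,\tau((x,\infty)).
\]
The last term has no analogue for the Laplacian, and it drives the construction.

For an integer $M\ge4$, replace $[0,1]$ by the intervals $[j/M,j/M+M^{-2}]$, $0\le j<M$, and iterate. Generation $k$ consists of $M^k$ intervals of length $\ell_k=M^{-2k}$. Let $K$ be the resulting Cantor set, and let $\mu$ be the measure giving mass $M^{-k}$ to each interval of generation $k$.

For $\ell_{k+1}\le r\le\ell_k$ we have $\mu(B(x,r))\le C(M^{-k-1}+rM^k)\le Cr^{1/2}$. Splitting the integral at $|y-x|=2|x-x'|$ then gives
\begin{equation}\label{holder}
|\cN\tau(x)-\cN\tau(x')|\le C|x-x'|^{1/2}\qquad\text{if }|\tau|\le\mu,
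\end{equation}
with $C$ independent of $M$.

\begin{lem}\label{cantor}
There exist $M$ and $\theta\in(0,1/2)$ with the following property. Let $v:[0,1]\to\mathbb C$ satisfy $\norm{v}_{C^{1/2}}\le1$, and let $1\le n_0<n$. Then there is a complex measure $\tau_n$ such that
\[
|v+\cN\tau_n|\le(1-\theta)^{n-n_0}\ \text{ on }K,\qquad|\tau_n|\le CM^n\mu,
\]
and $|\int\Psi\,d\tau_n|\le CM^{-n_0}\operatorname{Lip}(\Psi)$ for every Lipschitz function $\Psi$.
\end{lem}

\begin{proof}
On $[0,1]$ let $a(x)=i(1-2x)+\beta(x-x^2-\frac16)$ with $\beta>0$. This function has mean zero, and
\[
\operatorname{Re}\cN a(x)=-x(1-x)-\frac{2\beta}\pi\int_0^1\log|x-y|\,\big(y-y^2-\tfrac16\big)\,dy .
\]
The integral is continuous in $x$ and equals $1/36$ at both endpoints. So for small $\beta$ we have $\operatorname{Re}\cN a<0$ on $[0,1]$. After multiplying $a$ by a small positive constant, we have $|1+\cN a|\le1-3\theta$ on $[0,1]$ for some $\theta>0$.

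Put $\tau_*=(a-\int a\,d\mu)\mu$. As $M\to\infty$, $\tau_*$ tends weakly to $a\,dx$. By (\ref{holder}), $\cN\tau_*\to\cN a$ uniformly on $[0,1]$. Hence $|1+\cN\tau_*|\le1-2\theta$ there for large $M$. The constants below do not depend on $M$.

For an interval $J$ of generation $k$, let $\tau_J$ be the image of $\tau_*$ under the increasing affine map onto $J$, and let $U_J=\cN\tau_J$. Since $\tau_*$ has mass zero, $U_J$ is a rescaled copy of $\cN\tau_*$. For the same reason, on any other interval $J'$ of generation $k$,
\[
|U_J|\le\frac{C\ell_k}{\dist(J,J')},\qquad|U_J'|\le\frac{C\ell_k}{\dist(J,J')^2} .
\]
Group the intervals according to their last common ancestor with $J$. This gives
\[
\sum_{J'\ne J}\frac{\ell_k}{\dist(J,J')}\le C\sum_{l\ge1}M^{-l}\log M\le\frac{C\log M}M .
\]

Set $\delta_k=(1-\theta)^{k-n_0}$ and $v_{n_0}=v$. Define
\[
v_{k+1}=v_k+\sum_Jc_JU_J,
\]
where $J$ runs over generation $k$ and $c_J$ is the value of $v_k$ at the left endpoint of $J$. We claim that $|v_k|\le\delta_k$ on the intervals of generation $k$. This is true for $k=n_0$. Suppose it holds up to $k$.

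By (\ref{holder}) and the bounds above, $v_{l+1}-v_l$ oscillates by at most $C\delta_l(\ell_k/\ell_l)^{1/2}$ on an interval $J$ of generation $k>l$. So the oscillation of $v_k$ on $J$ is at most
\[
M^{-k}+C\sum_{n_0\le l<k}\delta_lM^{l-k}\le\frac{C\delta_k}M .
\]
On $J$ we may write $v_{k+1}=c_J(1+U_J)+(v_k-c_J)+\sum_{J'\ne J}c_{J'}U_{J'}$. Hence, if $M$ is large,
\[
|v_{k+1}|\le\Big(1-2\theta+\frac{C\log M}M\Big)\delta_k\le\delta_{k+1},
\]
which proves the claim.

Let $\tau_n$ be the sum of $c_J\tau_J$ over the generations $n_0\le k<n$. Then $v+\cN\tau_n=v_n$. The other two bounds follow from $|\tau_J|\le CM^k\mu|_J$ and $|\int\Psi\,d\tau_J|\le C\ell_k\operatorname{Lip}(\Psi)$.
\end{proof}

Fix a smooth bounded convex domain $\Omega$ whose boundary contains an open segment $\Sigma$ of slope $\sqrt2$. In the next two lemmas, $D'\subset\Sigma$ is a nonempty finite union of nondegenerate closed segments, and $I\subset\Sigma\setminus D'$ is a nondegenerate closed segment. Constants may depend on $D'$ and $I$. We fix a cutoff $\zeta$ that equals $1$ near $I$ and vanishes near $D'$ and $\partial\Omega\setminus\Sigma$.

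\begin{lem}\label{approx}
There is $c_*>0$ with the following property. For every $\eta>0$ and all large $n$, there exist $V\in C^2(\overline\Omega)$ vanishing near $D'$, a finite union $K'\subset I$ of segments of length at least $cM^{-4n}$, and a function $\tau$ supported in $K'$, such that
\begin{gather}
\norm{V}_{L^2(\Omega)}\ge c_*,\qquad\Big|\cB_0(V,\psi)-\int_{K'}\tau\cdot\psi\Big|\le\eta\norm{\psi}_{H^1}\quad(\psi\in H^1_{D'}),\label{V1}\\
|V|\le C_\eta(1-\theta)^n\ \text{ on }K',\qquad\norm{V}_{C^2}+\norm{\tau}_{L^\infty}\le C_\eta M^{17n}.\label{V2}
\end{gather}
\end{lem}

\begin{proof}
Only $\cL_0$ is involved. After a similarity, we may assume that $I=[-1,2]$ and that $\Omega$ lies in the upper half-plane. With the notation (\ref{comm}), define $R\in H^1_{D'}$ by $\cB_0(R,\psi)=-[\cP\mu,\psi]_0$ for all $\psi\in H^1_{D'}$. Near $I$, this function solves the homogeneous traction problem, so it is smooth up to the boundary there.

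The function $V_0=\zeta\cP\mu+R$ is not identically zero. Otherwise, mollifying in $x_1$, we would find that $\cP$ applied to a mollification of $\mu$ has zero traction on $I$. Fix a disc $B_0\Subset\Omega$ with $2c_*:=\norm{V_0}_{L^2(B_0)}>0$.

By (\ref{holder}), the function $v=R+\cN\mu$ belongs to $C^{1/2}[0,1]$. Let $\tau_n$ be given by Lemma \ref{cantor}, after normalizing $v$. Let $\tau$ be the mollification of $\mu+\tau_n$ at scale $r_n=M^{-4n}$, and let $K'=K+[-r_n,r_n]$. Choose $\widetilde R\in C^\infty(\overline\Omega)$ that vanishes near $D'$, equals $R$ near $I$, and is close to $R$ in $H^1$. Put $V=\zeta\cP\tau+\widetilde R$. By (\ref{comm}),
\[
\cB_0(V,\psi)-\int_{K'}\tau\cdot\psi=[\cP(\tau-\mu),\psi]_0+\cB_0(\widetilde R-R,\psi).
\]
For Lipschitz $\Psi$ we have $|\int\Psi\,d(\tau-\mu)|\le C(M^{-n_0}+M^nr_n)\operatorname{Lip}(\Psi)$. So $\cP(\tau-\mu)=O(M^{-n_0})$ in $C^1$, both on $B_0$ and on $\overline\Omega\cap\operatorname{supp}\nabla\zeta$. Fixing $n_0$ and $\widetilde R$ in terms of $\eta$, we obtain (\ref{V1}) for all $n>n_0$.

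At a point of $K'$, (\ref{holder}) shows that $V$ differs from the value of $v+\cN\tau_n$ at the nearest point of $K$ by at most $CM^nr_n^{1/2}=CM^{-n}$. This gives the first bound in (\ref{V2}). The second follows from $\norm{\tau}_{C^3}\le CM^nr_n^{-4}$.
\end{proof}

From now on the data are $F=0$, $f(x)=x$ and $g=n$, so that $u_0(x)=x$ for every $D$. Fix $\gamma>0$ with $M^{144\gamma}<(1-\theta)^{-1}$.

\begin{lem}\label{step}
There are arbitrarily small $\e$ for which one can find a finite union $D''\subset I$ of nondegenerate closed segments such that, with $D=D'\cup D''$,
\[
\norm{u_\e-u_0}_{L^2(\Omega)}\ge2\e^{1-\gamma}.
\]
\end{lem}

\begin{proof}
Let $b(y)=(b_0(y_1),b_0(y_2))$. By (\ref{exact}), $A^\e\nabla(u_0+\e b^\e)=\widehat A\nabla u_0$. Hence $u_\e-u_0=\e(b^\e-z)$, where $z$ is determined by
\[
z-b^\e\in H^1_D,\qquad\cB_\e(z,\psi)=0\quad(\psi\in H^1_D).
\]
Let $z'$ be the corresponding function for $D'$. Theorem \ref{thm1} gives $\norm{z'}_{L^2}\le C$. By Caccioppoli's inequality, $z'$ is bounded in $H^1$ on $\Omega\cap\operatorname{supp}\nabla\zeta$. So (\ref{comm}) gives
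\begin{equation}\label{zprime}
|\cB_\e((1-\zeta)z',\psi)|\le C\norm{\psi}_{H^1}\qquad(\psi\in H^1_{D'}).
\end{equation}
Take $V,K',\tau$ from Lemma \ref{approx}, with $\eta$ to be chosen and $n$ large. Set
\[
\delta=4\pi C_\eta(1-\theta)^n\le1,\qquad H=C_\eta M^{17n}\ge1,\qquad\e=M^{-144n}.
\]
Then $\delta\to0$ and $H\e^{1/8}\to0$ as $n\to\infty$.

\emph{Choice of $D''$.} Divide $K'$ into segments $J$ of length between $\sqrt\e$ and $2\sqrt\e$. The value of $V/\delta$ at the midpoint of $J$ lies in the range of $b$; write it as $b(y^*)$. In the middle third of $J$, the points with $x_1/\e\in y_1^*+\mathbb Z$ form a progression of at least $c\e^{-1/2}$ terms. Along it, $x_2/\e$ increases in steps of $\sqrt2$. Since $\sqrt2$ has bounded partial quotients, these values of $x_2/\e$ are $C\sqrt\e$-dense modulo $1$. So one of the points, say $x_J$, satisfies $|b^\e(x_J)-b(y^*)|\le C\sqrt\e$. Let $D''$ be the union of the segments of length $\e^{3/2}$ centered at the points $x_J$.

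\emph{Matching the boundary values.} On $\Omega\cap B(x_J,2\e^{3/2})$, the function $\delta b^\e-V_\e$ is at most $CH\sqrt\e$, and its gradient is at most $CH/\e$. Let $\vartheta$ be the sum of standard cutoffs that are supported in $B(x_J,2\e^{3/2})$ and equal $1$ on $B(x_J,\e^{3/2})$. There are $O(\e^{-1/2})$ of them, so
\begin{equation}\label{match}
\norm{\vartheta(\delta b^\e-V_\e)}_{H^1(\Omega)}\le CH\e^{1/4}.
\end{equation}
Put $Z=V_\e+\vartheta(\delta b^\e-V_\e)+\delta(1-\zeta)z'$. Then
\[
Z-\delta b^\e=(1-\vartheta)V_\e+\delta(\vartheta-\zeta)b^\e+\delta(1-\zeta)(z'-b^\e),
\]
and each term on the right belongs to $H^1_D$.

\emph{The residual.} Let $\psi\in H^1_D$. Let $Q_J\subset\Omega$ be the open square with base $J$, and let $\psi_J$ be the mean of $\psi$ over $Q_J$. The trace inequality gives
\[
\Big(\fint_J|\psi-\psi_J|^8\Big)^{1/8}\le C\norm{\nabla\psi}_{L^2(Q_J)} .
\]
As $\psi$ vanishes on a fraction at least $\e/2$ of $J$, it follows that $|\psi_J|\le C\e^{-1/8}\norm{\nabla\psi}_{L^2(Q_J)}$. Therefore $\int_J|\psi|^2\le C\e^{1/4}\int_{Q_J}|\nabla\psi|^2$. Summing over $J$, we get
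\[
\Big|\int_{K'}\tau\cdot\psi\Big|\le CH\e^{1/8}\norm{\psi}_{H^1}.
\]
Together with (\ref{exact}), (\ref{V1}), (\ref{zprime}) and (\ref{match}), this yields
\[
|\cB_\e(Z,\psi)|\le\big(\eta+CH\e^{1/8}+C\delta\big)\norm{\psi}_{H^1}.
\]

\emph{Conclusion.} Take $\psi=Z-\delta z\in H^1_D$ and use (\ref{korn}) for $D'$. We obtain $\norm{Z-\delta z}_{H^1}\le C_2(\eta+o(1))$ as $n\to\infty$, where $C_2$ does not depend on $\eta$ or $n$. Also $\norm{Z}_{L^2}\ge c_*-o(1)$. Choose $\eta=c_*/(4C_2)$. For large $n$ we have $\norm{z}_{L^2}\ge c_*/(2\delta)$, and so
\[
\norm{u_\e-u_0}_{L^2}\ge\e\Big(\frac{c_*}{2\delta}-C\Big)\ge2\e^{1-\gamma},
\]
by the choice of $\gamma$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Fix a nondegenerate closed segment $D_0\subset\Sigma$ and a point $x_*\in\Sigma\setminus D_0$. Suppose that $D_{j-1}$ has been constructed, together with a radius $r_j$ such that $\overline B(x_*,r_j)$ misses $D_{j-1}$. Apply Lemma \ref{step} with $D'=D_{j-1}$ and $I\subset B(x_*,r_j)\setminus\{x_*\}$. This gives $\e_j<1/(j+1)$ and $D_j=D_{j-1}\cup D''$. The corresponding error $E_j=u_{\e_j}-u_0\in H^1_{D_j}$ satisfies $\norm{E_j}_{L^2}\ge2\e_j^{1-\gamma}$.

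If $D_j$ is enlarged to a closed set $D$, the new error is the $\cB_{\e_j}$-orthogonal projection of $E_j$ onto $H^1_D$. Points have zero capacity in the plane, so the functions vanishing near $D_j\cup\{x_*\}$ are dense in $H^1_{D_j}$. We may therefore choose $r_{j+1}<r_j/2$ so small that $\overline B(x_*,r_{j+1})$ misses $D_j$, and that any enlargement of $D_j$ inside this ball changes $E_j$ by at most $\e_j^{1-\gamma}$ in $L^2$.

The closed set $D=\{x_*\}\cup\bigcup_jD_j$ is such an enlargement for every $j$. Hence $\norm{u_{\e_j}-u_0}_{L^2(\Omega)}\ge\e_j^{1-\gamma}$ for all $j$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Gi} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton Univ. Press, 1983.
\bibitem{Gr} G. Griso, Interior error estimate for periodic homogenization, \emph{Anal. Appl.} 4 (2006), 61--79.
\bibitem{IN} T. Iwaniec and C. Nolder, Hardy--Littlewood inequality for quasiregular mappings in certain domains in $\R^n$, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 10 (1985), 267--282.
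\bibitem{KLS} C. Kenig, F. Lin and Z. Shen, Convergence rates in $L^2$ for elliptic homogenization problems, \emph{Arch. Ration. Mech. Anal.} 203 (2012), 1009--1036.
\bibitem{MW} B. Muckenhoupt and R. Wheeden, Weighted norm inequalities for fractional integrals, \emph{Trans. Amer. Math. Soc.} 192 (1974), 261--274.
\bibitem{Mu} N. Muskhelishvili, \emph{Some Basic Problems of the Mathematical Theory of Elasticity}, Noordhoff, 1953.
\bibitem{OB} K. Ott and R. Brown, The mixed problem for the Lam\'e system in two dimensions, arXiv:1211.3655.
\bibitem{Sa} G. Savar\'e, Regularity and perturbation results for mixed second order elliptic problems, \emph{Comm. Partial Differential Equations} 22 (1997), 869--899.
\bibitem{Se1} N. Senik, Homogenization for locally periodic elliptic problems on a domain, arXiv:2006.05856.
\bibitem{Se2} N. Senik, Homogenization for piecewise locally periodic problems on a domain, arXiv:2611.38763.
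\bibitem{Sh} Z. Shen, Boundary estimates in elliptic homogenization, \emph{Anal. PDE} 10 (2017), 653--694; arXiv:1505.00694.
\bibitem{Sh2} Z. Shen, \emph{Periodic Homogenization of Elliptic Systems}, Birkh\"auser, 2018.
\bibitem{SZ} Z. Shen and J. Zhuge, Convergence rates in periodic homogenization of systems of elasticity, \emph{Proc. Amer. Math. Soc.} 145 (2017), 1187--1202; arXiv:1512.00823.
\bibitem{Su1} T. Suslina, Homogenization of the elliptic Dirichlet problem: operator error estimates in $L_2$, arXiv:1201.2286.
\bibitem{Su2} T. Suslina, Homogenization of the Neumann problem for elliptic systems with periodic coefficients, arXiv:1212.1148.
\bibitem{TOB} J. Taylor, K. Ott and R. Brown, The mixed problem in Lipschitz domains with general decompositions of the boundary, arXiv:1111.1468.
\bibitem{Xu} Q. Xu, Convergence rates for general elliptic homogenization problems in a bounded Lipschitz domain, arXiv:1512.04632.
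\end{thebibliography}

\end{document}
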